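\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lb}{\bar l}
\newcommand{\rb}{\bar r}

\title{\bf\Large The maximum density of monotone two-edge paths in ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monotone two-edge path in an ordered graph is a triple $u<v<w$ in which $uv$
and $vw$ are edges. Cairncross and Mubayi gave two constructions with many such
paths, a hub and a band, and asked whether the better of the two is
asymptotically optimal at some, or even at every, edge density $x$. We prove
that the hub is optimal for $x\le0.3$, that the band is optimal for
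$x\ge0.77$, and that neither is optimal for $0.36<x\le0.758$. This answers
both parts of their question. We also determine, at all small edge densities,
the maximum density of every ordered star with leaves on both sides of its
center. The upper bounds come from first-order conditions at three vertices
of an extremal graph and from an inequality across a cut.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem of maximizing the number of copies of a fixed graph among graphs of
given edge density goes back to Kruskal~\cite{Kruskal} and
Katona~\cite{Katona}, whose theorem settles it for cliques. Ahlswede and
Katona~\cite{AK} solved it for the two-edge path, and Reiher and
Wagner~\cite{RW} solved it asymptotically for all stars; see \cite{CM} for a
correction to their proof. Katz~\cite{Katz} and Aharoni~\cite{Aharoni} studied
the corresponding problem for directed walks of length two in digraphs that may
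contain cycles. Induced and red-blue versions appear in \cite{LMR,BLMPV}.

The ordered version was introduced by Cairncross and Mubayi~\cite{CM}. An
\emph{ordered graph} is a graph on $[n]$ with the natural order. Let $S_{a,b}$
be the ordered star with $a$ leaves before its center and $b$ leaves after it,
and put $k=a+b$. If $N^-(v)$ and $N^+(v)$ are the sets of earlier and later
neighbors of $v$, then the density of $S_{a,b}$ in $G$ is
\[
 \varrho(S_{a,b},G)\coloneqq\binom n{k+1}^{-1}
 \sum_{v\in[n]}\binom{\#N^-(v)}a\binom{\#N^+(v)}b .
\]
Let $I(S_{a,b},x)$ be the supremum of $\lim\varrho(S_{a,b},G_i)$ over sequences
of ordered graphs whose orders tend to infinity and whose edge densities tend
to $x$. The star $M\coloneqq S_{1,1}$ is the monotone two-edge path. Thus
$I(M,x)$ is also the largest limiting density of directed two-edge paths in
acyclic digraphs of density $x$.

Cairncross and Mubayi found the maximum and the minimum number of copies of
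$S_{a,b}$ when $a=0$ or $b=0$, and left all other ordered stars open. For the
first open case $M$, they showed that the minimum density equals the minimum
triangle density determined by Razborov~\cite{Razborov}. For the maximum they
gave two constructions. Put $\eta=1-\sqrt{1-x}$. In the \emph{hub}, the middle
$\eta n$ vertices are adjacent to all vertices, and there are no other edges.
In the \emph{band}, $i<j$ are adjacent when $j-i\le\eta n$. Both have limiting
edge density $x$, and their limiting $M$-densities are, respectively,
\begin{equation}\label{eq:PQ}
 P(x)=\frac{\eta(3-\eta^2)}2,\qquad
 Q(x)=\begin{cases}6\eta^2(1-\eta),&x\le3/4,\\ 1-2(1-x)^{3/2},&x\ge3/4.\end{cases}
\end{equation}
They asked \cite[Section~2.2]{CM} whether
\begin{equation}\label{eq:question}
 I(M,x)=\max\{P(x),Q(x)\}
\end{equation}
holds for any, and possibly for all, $x\in[0,1]$. To our knowledge, $I(M,x)$
was not known for any $0<x<1$.

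In this paper we show that \eqref{eq:question} holds on an interval at each end
of $[0,1]$ and fails on an interval in between.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be as in \eqref{eq:PQ}.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
 \item If $0\le x\le0.3$, then $I(M,x)=P(x)$.
 \item If $0.77\le x\le1$, then $I(M,x)=Q(x)$.
 \item If $0.36<x\le0.758$, then $I(M,x)>\max\{P(x),Q(x)\}$.
\end{enumerate}
\end{theorem}

The theorem decides \eqref{eq:question} outside the two windows $(0.3,0.36]$
and $(0.758,0.77)$. We do not decide it inside these windows, and we do not
determine $I(M,x)$ for $0.3<x<0.77$. At small densities, the other open stars
behave like $M$.

\begin{theorem}\label{thm:stars}
For all $a,b\ge1$ there is $x_{a,b}>0$ such that, for $0\le x\le x_{a,b}$ and
$\eta=1-\sqrt{1-x}$,
\[
 I(S_{a,b},x)=\frac{(a+b+1)!}{a!\,b!}\,
 \max_{0\le t\le1-\eta}\int_t^{t+\eta}p^a(1-p)^b\dd p .
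\]
\end{theorem}

Section~\ref{sec:prelim} sets up the notation and the first-order conditions.
They are obtained by Zykov's vertex replacement~\cite{Zykov}, applied to a
graph that violates the claimed bound by as much as possible, as in Razborov's
variational method~\cite{Razborov}. Section~\ref{sec:constructions} gives three
constructions that improve on the hub or the band. In
Section~\ref{sec:structure} we prove that an extremal graph with an edge
outside its set of universal vertices must have many edges.
Section~\ref{sec:cut} contains the inequality used at high densities. The two
theorems are deduced in Sections~\ref{sec:main} and~\ref{sec:stars}.

\section{Preliminary}\label{sec:prelim}

Let $G$ be an ordered graph on $[n]$. For $S\subseteq[n]$ write $|S|=\#S/n$ and
$\int_Sg=\frac1n\sum_{v\in S}g(v)$. Put
\[
 l(v)\coloneqq|N^-(v)|,\qquad r(v)\coloneqq|N^+(v)|,\qquad
 e\coloneqq\int l=\int r,\qquad m\coloneqq\int l^ar^b .
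\]
The edge density is $2e+O(1/n)$, and $\varrho(S_{a,b},G)=c_{a,b}m+O(1/n)$ with
$c_{a,b}=(k+1)!/(a!\,b!)$. In particular, $\varrho(M,G)=6m+O(1/n)$. The
\emph{tail} and the \emph{head} of an edge are its earlier and its later end.
A vertex is \emph{universal} if it is adjacent to all other vertices.

An \emph{ordered graphon} will mean a measurable subset $W$ of
$\Delta=\{(u,v):0\le u<v\le1\}$. We define $l,r,e,m$ for $W$ in the same way,
using Lebesgue measure. Replacing the vertices of $G$ by intervals of length
$1/n$ gives an ordered graphon with the same $e$ and $m$. Conversely, if $W$ is
a finite union of polygons, then the graphs with edges
$\{ij:(i/n,j/n)\in W\}$ have parameters converging to those of $W$. Shrinking
$W$ to an interval of length $A$ multiplies $e$ by $A^2$ and $m$ by $A^{k+1}$.

Let $N=\Delta\setminus W$ be the set of non-edges, and put
\[
 \sigma\coloneqq|N|=\tfrac12-e,\qquad \lb(v)\coloneqq v-l(v),\qquad
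 \rb(v)\coloneqq1-v-r(v).
\]
For $a=b=1$ we have the pointwise identities
\begin{equation}\label{eq:pointwise}
 v(1-v)-lr=v\rb+(1-v)\lb-\lb\rb=l\rb+(1-v)\lb=r\lb+v\rb .
\end{equation}
Integrating the first one gives
\begin{equation}\label{eq:complement}
 \frac16-m=\iint_N(u+1-v)\dd u\dd v-\int_0^1\lb\rb .
\end{equation}

Let $\gamma(p)=p^a(1-p)^b$. For $0\le e\le1/2$, define $\eta\in[0,1]$ by
$e=\eta-\eta^2/2$, and put
\[
 f(e)\coloneqq\max_{0\le t\le1-\eta}\int_t^{t+\eta}\gamma(p)\dd p .
\]
Making the points of $[t,t+\eta]$ universal, with no other edges, shows that
\begin{equation}\label{eq:hub-lower}
 I(S_{a,b},x)\ge c_{a,b}f(x/2).
\end{equation}
Since $\gamma$ is unimodal, the best interval is a superlevel set of $\gamma$.
Let $\gamma_\eta$ be the value of $\gamma$ at its endpoints. Then $\gamma_\eta$
is Lipschitz in $\eta$, and $f'(e)=\gamma_\eta/(1-\eta)$. Hence $f'$ is
Lipschitz on $[0,1/4]$. For $a=b=1$, using $\eta\ge e$, we get
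\begin{equation}\label{eq:f}
 6f(x/2)=P(x),\qquad f'(e)=\frac{1+\eta}4,\qquad f(e)\ge\frac e4+\frac{e^2}8 .
\end{equation}

Put $g^+=b\,l^ar^{b-1}$ and $g^-=a\,l^{a-1}r^b$, and write $y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:first-order}
Let $a,b\ge1$, $0\le x\le3/10$ and $0<\varepsilon\le1/20$. Suppose that the
inequality \eqref{eq:hub-lower} is strict, and put
$F(e)=f(e)+\varepsilon^{-2}(e-x/2)_+^2$. There is $\delta>0$ such that the
following holds for infinitely many $n$. Every ordered graph on $[n]$ that
maximizes $m-F(e)$ satisfies
\begin{equation}\label{eq:gap}
 e\le x/2+\varepsilon,\qquad m\ge f(e)+\delta,
\end{equation}
and admits a number $\lambda=O(1)$ with $\lambda\ge f'(e)-O(1/n)$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
 \item for $u<v$, the sum $g^+(u)+g^-(v)$ is at least $\lambda-O(1/n)$ if $uv$
 is an edge, and at most $\lambda+O(1/n)$ otherwise;
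 \item with $\mu\coloneqq(k+1)m-2\lambda e$, every vertex $v$ satisfies
 \[
  V(v)\coloneqq l(v)^ar(v)^b+\int_{N^-(v)}(g^+-\lambda)+\int_{N^+(v)}(g^--\lambda)
  =\mu+O(1/n).
 \]
\end{enumerate}
If $a=b=1$, then {\rm(i)} holds without the error terms. The implied constants
depend only on $a,b,\varepsilon$.
\end{lemma}

\begin{proof}
By assumption and the continuity of $F$, there is $\delta>0$ such that the
maximum of $m-F(e)$ is at least $\delta$ for infinitely many $n$. Since
$f\le F$ and $m\le1$, this gives \eqref{eq:gap}. In particular $e\le1/5$. Put
$\lambda=F'(e)\ge f'(e)$.

Adding or deleting $uv$ changes $m$ by
$\pm n^{-2}(g^+(u)+g^-(v))+O(n^{-3})$, and changes $F(e)$ by
$\pm n^{-2}\lambda+O(n^{-4})$. Maximality gives (i).

Now delete a vertex $v$ and insert a copy of another vertex $u$ immediately
after $u$. This changes $e$ by $O(1/n)$, and it changes $m-F(e)$ by
$(V(u)-V(v))/n+O(n^{-2})$. Hence all values of $V$ agree up to $O(1/n)$. Their
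average is $m+\int rg^++\int lg^--2\lambda e=\mu$, which proves (ii).

If $a=b=1$, then $g^+=l$ and $g^-=r$, and changing one edge changes $m$ by
exactly $\pm n^{-2}(l(u)+r(v))$. So the error in (i) is $O(n^{-2})$. The sum
$l(u)+r(v)$ is a multiple of $1/n$. If some multiple of $1/n$ lies within this
error of $\lambda$, replace $\lambda$ by that multiple, and otherwise keep
$\lambda$. For large $n$ this removes the error in (i) and does not affect the
other statements.
\end{proof}

\section{Proof of the lower bounds}\label{sec:constructions}

In this section $a=b=1$. The first construction places a small hub inside one
side of a large one.

\begin{lemma}\label{lem:beat-P}
If $9/25<x<1$, then $I(M,x)>P(x)$.
\end{lemma}

\begin{proof}
Put $e=x/2$, so that $\eta>1/5$. For small $\varepsilon>0$, take the hub with
edge measure $e-\varepsilon$. Its universal interval has length $\eta'$, where
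$\eta'\to\eta$ as $\varepsilon\to0$, and is preceded by an independent interval
of length $A=(1-\eta')/2$. Inside the latter interval, place a shrunken hub
with edge measure $\varepsilon$.

The new edges extend into the universal interval, which gives paths of measure
$\eta'\varepsilon$. Among themselves they form paths of measure
$A^3f(\varepsilon/A^2)\ge A\varepsilon/4$. By \eqref{eq:f},
\[
 m\ge f(e-\varepsilon)+\varepsilon\Bigl(\eta'+\frac{1-\eta'}8\Bigr)
 =f(e)+\frac{5\eta-1}8\,\varepsilon+o(\varepsilon).
\]
The total edge measure is $e$, and $m>f(e)$ for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:beat-Q-low}
If $0<x<3/4$, then $I(M,x)>Q(x)$.
\end{lemma}

\begin{proof}
The band of edge density $3/4$ has $M$-density $3/4$. Shrink it to an interval
of length $\sqrt{4x/3}$ and leave the other points isolated. The edge density
becomes $x$, and the $M$-density becomes $2x^{3/2}/\sqrt3$. Since
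$x=\eta(2-\eta)$, this exceeds $6\eta^2(1-\eta)$ exactly when
$(2-\eta)^3>27\eta(1-\eta)^2$. That is the AM--GM inequality for
$\eta,1-\eta,1-\eta$, and it is strict because $\eta<1/2$.
\end{proof}

The third construction is not symmetric under reversal of the order.

\begin{lemma}\label{lem:beat-Q-high}
If $3/4\le x\le0.758$, then $I(M,x)>Q(x)$.
\end{lemma}

\begin{proof}
Put $\tau=1/100$ and $\lambda=\sqrt{1-x-160\tau^2}$, so that
$0.226\le\lambda^2\le0.234$. Put $q=1-\lambda-\tau$, and note that
$8\tau<\lambda<q$. Let the set $N$ of non-edges be the union of the following
four subsets of $\Delta$, which are disjoint up to null sets.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 \text{region}&\text{measure}&\text{integral of }u+1-v\\\hline
 v\le8\tau&32\tau^2&32\tau^2-\frac{256}3\tau^3\\
 u\le8\tau,\ v\ge q&8\tau(\lambda+\tau)&4\tau(\lambda+\tau)(\lambda+9\tau)\\
 u\ge8\tau,\ u+1-v\le\lambda&\frac12(\lambda-8\tau)^2&
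   \frac13(\lambda-8\tau)^2(\lambda+4\tau)\\
 u\ge q,\ u+1-v\le q+4\tau&8\tau^2&8\tau^2(1-\lambda)+\frac{40}3\tau^3
\end{array}
\]
The measures sum to $\lambda^2/2+80\tau^2=(1-x)/2$, so the edge density is $x$.
The integrals sum to
$\lambda^3/3+40\tau^2+32\lambda\tau^2+\frac{148}3\tau^3$.

The product $\lb\rb$ vanishes outside two intervals. On $[0,8\tau]$ it equals
$v(\lambda+9\tau-v)$, and on $[q,q+4\tau]$ it equals $8\tau(q+4\tau-v)$. Hence
$\int\lb\rb=32\lambda\tau^2+\frac{544}3\tau^3$, and \eqref{eq:complement} gives
\[
 \frac16-m=\frac{\lambda^3}3+40\tau^2-132\tau^3=\frac{\lambda^3}3+0.003868 .
\]
For the band, the corresponding quantity is $(1-x)^{3/2}/3$. By the concavity
and monotonicity of the square root,
\[
 \frac{(1-x)^{3/2}-\lambda^3}3
 =\frac12\int_{\lambda^2}^{\lambda^2+0.016}\sqrt t\dd t
 \ge0.004\bigl(\sqrt{0.226}+\sqrt{0.242}\bigr)
 >0.004\,(0.4753+0.4919)>0.003868 .
\]
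Therefore $6m>Q(x)$.
\end{proof}

\section{Proof of the structural inequality}\label{sec:structure}

Throughout this section $a=b=1$, and $G$ and $\lambda$ are given by
Lemma~\ref{lem:first-order}. We write $\approx$, $\lesssim$ and $\gtrsim$ for
relations that hold up to an additive $O(1/n)$. For $u<v$, part (i) of that
lemma reads
\begin{equation}\label{eq:rule}
 l(u)+r(v)>\lambda\ \Longrightarrow\ uv\in E(G)\ \Longrightarrow\
 l(u)+r(v)\ge\lambda .
\end{equation}
Let $H$ be the set of universal vertices, and put $h=|H|$.

We may choose $G$ so that $H$ is an interval. Indeed, a triple containing a
universal vertex $v$ is either a triangle, which contains one copy of $M$ in
any order, or it consists of $v$ and a non-edge. In the second case it contains
a copy of $M$ exactly when $v$ lies between the ends of the non-edge. So moving
all of $H$ to a position straddled by the most non-edges keeps $e$ and does not
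decrease $m$.

\begin{theorem}\label{thm:structure}
If $G-H$ has an edge, then $e\gtrsim\lambda^2+2\mu$.
\end{theorem}

Let $L$ and $R$ be the sets of vertices before and after $H$. If
$H=\varnothing$, let $L$ consist of the first $\lfloor n/2\rfloor$ vertices and
$R$ of the others. Put
\[
 A=|L|,\qquad B=|R|,\qquad X_L=\int_L(r-\lambda)_+,\qquad X_R=\int_R(l-\lambda)_+ .
\]
Let $w$ be the number of edges of $G-H$ divided by $n^2$. Then
$w\approx e-h+h^2/2$. In particular $h\lesssim\eta$, so \eqref{eq:f} gives
\begin{equation}\label{eq:lambda-h}
 \lambda\gtrsim\frac{1+h}4 .
\end{equation}

\subsection{The first and the last vertex}

\begin{lemma}\label{lem:sides}
We have $l\le\lambda$ on $L$ and $r\le\lambda$ on $R$.
\end{lemma}

\begin{proof}
Suppose that $v\in L$ and $l(v)>\lambda$. By \eqref{eq:rule}, $v$ is adjacent
to all later vertices. If $H=\varnothing$, then $r(v)\ge l(v)>\lambda$, since
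$v$ has at least as many successors as predecessors. Otherwise take $u\in H$.
It is adjacent to the vertex $1$, and $l(1)=0$, so $r(u)\ge\lambda$. Hence
$r(v)>r(u)\ge\lambda$.

In both cases \eqref{eq:rule} shows that $v$ is also adjacent to all earlier
vertices. Thus $v\in H$, a contradiction. The argument for $R$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:ends}
We have $\mu\approx\int_H(r-\lambda)+X_L$, and
\begin{equation}\label{eq:ends}
 X_L+X_R\approx2\mu-h(1-2\lambda),\qquad X_L-X_R\approx h(A-B).
\end{equation}
\end{lemma}

\begin{proof}
Since $l(1)=0$, we have $V(1)=\int_{N^+(1)}(r-\lambda)$. By \eqref{eq:rule},
the set $N^+(1)$ contains every $v>1$ with $r(v)>\lambda$, and it contains no
vertex with $r(v)<\lambda$. It also contains $H\setminus\{1\}$, and $R$
contributes nothing by Lemma~\ref{lem:sides}. Therefore
\[
 \mu\approx V(1)\approx\int_H(r-\lambda)+X_L\approx h(B+h/2-\lambda)+X_L .
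\]
In the same way, $\mu\approx V(n)\approx h(A+h/2-\lambda)+X_R$. Add and
subtract these relations, using $A+B+h=1$.
\end{proof}

\subsection{A third vertex}

Reversing the order preserves $e,m,\lambda,\mu$ and exchanges the roles of $L$
and $R$. So we may assume that $X_L\ge X_R$. Put $\theta=\lambda-h$ and
$K=\{v\in L:r(v)>\lambda\}$. Let $r'$ denote the function $r$ computed in
$G-H$, still normalized by $n$. Thus $r=r'+h$ on $L$ and $r=r'$ on $R$.

\begin{lemma}\label{lem:vertex}
Suppose that $G-H$ has an edge. After possibly reversing the order again, still
with $X_L\ge X_R$, there is $v\in L$ such that
$\max\{l(v),r'(v)\}\ge\theta$, and such that $v$ is the last vertex of $K$ if
$K\ne\varnothing$.
\end{lemma}

\begin{proof}
If $K\ne\varnothing$, its last vertex has $r'>\theta$. Suppose that
$K=\varnothing$. Then $X_L=X_R=0$, so reversing the order keeps $X_L\ge X_R$
and $K=\varnothing$. We may thus assume that some edge of $G-H$ has its tail in
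$L$.

Among these edges choose $uy$ with the earliest head $y$. This choice forces
$l(u)=0$, and \eqref{eq:rule} gives $r(y)\ge\lambda$. If $y\in L$, then
$r'(y)\ge\theta$. If $y\in R$, then after reversal $y$ lies in $L$ and has
$l(y)\ge\lambda\ge\theta$. In both cases take $v=y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

\begin{proof}
Take $v$ from Lemma~\ref{lem:vertex}, and put $T=N^+(v)\setminus H$. Write
\[
 z_L=|T\cap L|,\qquad z_R=|T\cap R|,\qquad z=z_L+z_R=r'(v),\qquad j=l(v)-\theta .
\]
By Lemma~\ref{lem:sides}, $j\le h$. Put $E=\int_{N^-(v)}l+\int_Tr'$. Then
\[
 V(v)=l(v)(h+z)-\lambda\bigl(l(v)+z\bigr)+\int_H(r-\lambda)+hz_L+E .
\]
Since $V(v)\approx\mu\approx\int_H(r-\lambda)+X_L$, we obtain
\begin{equation}\label{eq:vertex}
 \theta^2+X_L\approx j(z-\theta)-hz_R+E .
\end{equation}

The quantity $n^2E$ counts the edges of $G-H$ whose head lies in $N^-(v)$ or
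whose tail lies in $T$. No edge is counted twice, and no edge with tail at most
$v$ and head after $v$ is counted. We claim that
\begin{equation}\label{eq:E}
 E\lesssim w-X_L+\tfrac12j_+^2 .
\end{equation}
If $K=\varnothing$, this is immediate from $E\le w$. Otherwise $v\in K$ is
adjacent to all earlier vertices, so $l(v)=(v-1)/n$. For $u\in K$ put
$d(u)=(v-u)/n$. In $G-H$, the vertex $u$ has at least $n(r'(u)-d(u))$ neighbors
after $v$. The numbers $d(u)$ are distinct multiples of $1/n$ in $[0,l(v)]$.
Hence
\[
 w-E\ge\int_K(r'-d)=X_L-\int_K(d-\theta)\gtrsim X_L-\tfrac12j_+^2,
\]
which proves \eqref{eq:E}.

Next we show that
\begin{equation}\label{eq:Y}
 Y\coloneqq j(z-\theta)-hz_R+\tfrac12j_+^2\lesssim\frac{h^2}2+\frac{X_L-X_R}2 .
\end{equation}
If $j<0$, then $z\ge\theta$ by Lemma~\ref{lem:vertex}, and $Y\le0$. Suppose
that $0\le j\le h$. Since $jz_R\le hz_R$ and $z_L\le A-l(v)=A-\theta-j$,
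\[
 Y\le j(A-2\theta)-\frac{j^2}2
 =j\Bigl(\frac{1-h}2-2\theta\Bigr)-\frac{j^2}2+\frac{j(A-B)}2 .
\]
By \eqref{eq:lambda-h} we have $(1-h)/2-2\theta\lesssim h$, and
$jh-j^2/2\le h^2/2$. Also $j(A-B)\le h(A-B)_+\approx X_L-X_R$, by
\eqref{eq:ends} and $X_L\ge X_R$. This proves \eqref{eq:Y}.

Combining \eqref{eq:vertex}, \eqref{eq:E} and \eqref{eq:Y} gives
\[
 \theta^2+\frac{3X_L+X_R}2\lesssim w+\frac{h^2}2\approx e-h+h^2 .
\]
Finally, $(3X_L+X_R)/2\ge X_L+X_R\approx2\mu-h+2h\lambda$ and
$\theta^2=\lambda^2-2h\lambda+h^2$. All terms containing $h$ cancel, and we are
left with $\lambda^2+2\mu\lesssim e$.
\end{proof}

\section{Proof of the cut inequality}\label{sec:cut}

In this section $a=b=1$ and $W$ is an arbitrary ordered graphon. Put
$L=[0,1/2]$ and $R=(1/2,1]$. Split $N$ into the sets $N_L$ and $N_R$ of
non-edges inside $L$ and inside $R$, and the set $N_X$ of non-edges between
them. Denote their measures by $\sigma_L,\sigma_R,\sigma_X$, and put
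$s=\sigma_L+\sigma_R$. For $0\le t\le1/2$ define
\[
 \varphi(t)\coloneqq|\{v\in L:l(v)<t\le v\}|,\qquad
 \psi(t)\coloneqq|\{v\in R:r(v)<t\le1-v\}| .
\]

\begin{lemma}\label{lem:phi}
We have $\varphi(t)\le1/2-t$, and
\[
 \int_0^{1/2}\varphi=\sigma_L,\qquad
 \int_0^{1/2}\varphi^2\le\frac{(2\sigma_L)^{3/2}}3,\qquad
 \frac12\int_L\lb^{\,2}-\iint_{N_L}l(u)\dd u\dd v\le\frac{(2\sigma_L)^{3/2}}6 .
\]
The symmetric statements hold for $\psi$ and $R$.
\end{lemma}

\begin{proof}
Fubini's theorem gives $\int\varphi=\int_L\lb=\sigma_L$. Since $l(v)\le v$,
\begin{equation}\label{eq:cdf}
 t+\varphi(t)=|\{v\in L:l(v)<t\}| .
\end{equation}
This function is nondecreasing and at most $1/2$. Hence
$\varphi(t')\ge\varphi(t)-(t'-t)$ for $t\le t'\le1/2$, and so
$\Phi(t)\coloneqq\int_t^{1/2}\varphi$ satisfies $\Phi\ge\varphi^2/2$. It
follows that $\int\varphi^2\le\int\sqrt{2\Phi}\,(-\Phi')=(2\sigma_L)^{3/2}/3$.

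The number $\frac12\int_L\lb^{\,2}$ is the measure of the triples $u'<u<v$ in
$L$ for which $u'v$ and $uv$ are non-edges. Those in which $u'u$ is an edge
have measure at most $\iint_{N_L}l(u)$. The others are triangles of $N_L$. By
the Kruskal--Katona theorem, a graph with edge measure $\sigma_L$ has triangle
measure at most $(2\sigma_L)^{3/2}/6$.
\end{proof}

\begin{lemma}\label{lem:cut}
For every $\lambda\in[0,1/2]$, with $\kappa=1-2\lambda$,
\begin{equation}\label{eq:cut}
 \frac16-m\ge\lambda\sigma-\frac{\lambda^3}6+\kappa s-\frac23s^{3/2}
 -\min\Bigl\{\frac{\kappa s}2,\frac{\kappa^3}{24}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:pointwise}, using the form $l\rb+(1-v)\lb$ on $L$ and the
form $r\lb+v\rb$ on $R$. This gives
\begin{equation}\label{eq:split}
 \frac16-m=\iint_{N_X}\bigl(l(u)+r(v)\bigr)
 +\Bigl[\iint_{N_L}l(u)+\int_L(1-v)\lb\Bigr]
 +\Bigl[\iint_{N_R}r(v)+\int_Rv\rb\Bigr].
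\end{equation}
The first term is at least
$\lambda\sigma_X-\iint_{L\times R}(\lambda-l(u)-r(v))_+$. The last integrand is
the measure of the set of $t\in[0,\lambda]$ with $l(u)<t$ and
$r(v)<\lambda-t$. By \eqref{eq:cdf} and its mirror image,
\begin{align*}
 \iint_{L\times R}\bigl(\lambda-l(u)-r(v)\bigr)_+
 &=\int_0^\lambda\bigl(t+\varphi(t)\bigr)\bigl(\lambda-t+\psi(\lambda-t)\bigr)\dd t\\
 &=\frac{\lambda^3}6+\int_0^\lambda(\varphi+\psi)(t)(\lambda-t)\dd t
 +\int_0^\lambda\varphi(t)\psi(\lambda-t)\dd t .
\end{align*}
By the definition of $\varphi$,
\[
 \int_0^\lambda\varphi(t)(\lambda-t)\dd t
 =\int_L\Bigl((\lambda-v)\lb+\frac{\lb^{\,2}}2\Bigr)\dd v+\beta_L,\qquad
 \beta_L\coloneqq\int_\lambda^{1/2}\varphi(t)(t-\lambda)\dd t .
\]
The symmetric formula holds for $\psi$, with a term $\beta_R$.

Substitute these formulas into \eqref{eq:split}. The terms linear in $\lb$ and
$\rb$ sum to $(1-\lambda)s$, and
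$\lambda\sigma_X+(1-\lambda)s=\lambda\sigma+\kappa s$. Lemma~\ref{lem:phi} and
the Cauchy--Schwarz inequality give
\[
 \frac16-m\ge\lambda\sigma-\frac{\lambda^3}6+\kappa s
 -\frac{(2\sigma_L)^{3/2}+(2\sigma_R)^{3/2}}6
 -\frac{(4\sigma_L\sigma_R)^{3/4}}3-\beta_L-\beta_R .
\]
The two fractions involving $\sigma_L$ and $\sigma_R$ add up to
$\frac16\bigl((2\sigma_L)^{3/4}+(2\sigma_R)^{3/4}\bigr)^2$, which is at most
$\frac23s^{3/2}$ by concavity. Finally, $\beta_L\le\kappa\sigma_L/2$ because
$t-\lambda\le\kappa/2$, and $\beta_L\le\kappa^3/48$ because
$\varphi(t)\le1/2-t$. The same bounds hold for $\beta_R$, with $\sigma_R$ in
place of $\sigma_L$.
\end{proof}

We now choose $\lambda$ as a function of $s$.

\begin{lemma}\label{lem:dense}
If $2\sigma\le(12/25)^2$, then $1/6-m\ge(2\sigma)^{3/2}/3$.
\end{lemma}

\begin{proof}
Put $\lambda_0=\sqrt{2\sigma}\le0.48$, $\kappa_0=1-2\lambda_0\ge0.04$ and
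$\xi=\sqrt s$. Since $s\le\sigma$, we have $\xi\le0.34$. For
$0\le y\le\lambda_0$ and $\lambda=\lambda_0-y$,
\begin{equation}\label{eq:shift}
 \lambda\sigma-\frac{\lambda^3}6
 =\frac{\lambda_0^3}3-\frac{\lambda_0y^2}2+\frac{y^3}6
 \ge\frac{\lambda_0^3}3-0.24y^2 .
\end{equation}
If $\xi\le3\kappa_0/4$, take $y=0$. Then \eqref{eq:cut} gives
$1/6-m-\lambda_0^3/3\ge s(\kappa_0/2-2\xi/3)\ge0$.

Suppose that $\xi>3\kappa_0/4$, so that $\xi>0.03$. Take $y=3s$, which is at
most $3\lambda_0^2/2\le\lambda_0$. Then $\kappa=\kappa_0+6\xi^2$, and
\eqref{eq:cut} and \eqref{eq:shift} give
\[
 \frac16-m-\frac{\lambda_0^3}3\ge s\,\Theta(\kappa_0),\qquad
 \Theta(t)\coloneqq t-\frac{2\xi}3+3.84\xi^2-\frac{(t+6\xi^2)^3}{24\xi^2}.
\]
The function $\Theta$ is concave for $t\ge0$, and $0.04\le\kappa_0\le4\xi/3$.
So it suffices to check that $\Theta$ is positive at these two endpoints.

First,
\[
 \Theta(4\xi/3)=\frac\xi{24}\Bigl(16+92.16\xi-\bigl(\tfrac43+6\xi\bigr)^3\Bigr).
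\]
The bracket is concave in $\xi$, and it exceeds $13$ at $\xi=0$ and $8$ at
$\xi=0.34$. Hence it is positive. Second, since $\xi>0.03$,
\[
 \Theta(0.04)=0.0388-\frac{0.04^3}{24\xi^2}-\frac{2\xi}3+3.66\xi^2-9\xi^4
 \ge0.0358-\frac{2\xi}3+3.66\xi^2-9\xi^4 .
\]
For $\xi\le0.2$ this is at least $0.0358-2\xi/3+3.3\xi^2$, which has negative
discriminant. For $0.2\le\xi\le0.34$ it is at least
$0.0358-2\xi/3+2.6\xi^2$, which is positive at $\xi=0.2$ and increasing from
there on.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
The hub and the band give $I(M,x)\ge\max\{P(x),Q(x)\}$ for every $x$.

For (i), suppose that $x\le3/10$ and $I(M,x)>P(x)$. Apply
Lemma~\ref{lem:first-order} with $\varepsilon=1/260$, and choose $G$ as in
Section~\ref{sec:structure}. Then $e\le2/13$ and $m\ge f(e)+\delta$, where
$\delta>0$ does not depend on $n$.

If $G-H$ has no edge, then $h\approx\eta$ and $lr=0$ outside the interval $H$.
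Hence $m\lesssim f(e)$. If $G-H$ has an edge, then
Theorem~\ref{thm:structure} and $\mu=3m-2\lambda e$ give
\[
 e\gtrsim\lambda^2-4\lambda e+6m\ge6m-4e^2 .
\]
Since $e\le2/13$, it follows from \eqref{eq:f} that
\[
 m\lesssim\frac e6+\frac{2e^2}3\le\frac e4+\frac{e^2}8\le f(e).
\]
In both cases we contradict $m\ge f(e)+\delta$ when $n$ is large.

For (ii), let $x\ge0.77$, and take a sequence of ordered graphs whose orders
tend to infinity and whose edge densities tend to $x$. The associated ordered
graphons satisfy $2\sigma\to1-x<(12/25)^2$. By Lemma~\ref{lem:dense},
$\limsup6m\le1-2(1-x)^{3/2}=Q(x)$.

For (iii), Lemma~\ref{lem:beat-P} gives $I(M,x)>P(x)$, and
Lemmas~\ref{lem:beat-Q-low} and~\ref{lem:beat-Q-high} give $I(M,x)>Q(x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stars}}\label{sec:stars}

\begin{proof}
By Theorem~\ref{thm:main}(i) we may assume that $k\ge3$. The case $x=0$ follows
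from $m\le e$. Suppose that \eqref{eq:hub-lower} is strict for some small
$x>0$. Take $G$ and $\lambda$ from Lemma~\ref{lem:first-order} with
$\varepsilon=x$, so that $\delta\le e\le3x/2$. Below, the constants in
$O(e^i)$ and $O(\sqrt e)$ depend only on $a$ and $b$. We take $n$ so large that
all errors $O(1/n)$ are smaller than $e$.

The function $\gamma$ has its unique maximum $c$ at $\alpha=a/k$, and
$\gamma''(\alpha)<0$. Thus $\lambda\ge c-O(e)$ and $f(e)\ge(c-O(e))e$. Since
$g^+(1)=0$, Lemma~\ref{lem:first-order}(i) gives $V(1)\ge-O(1/n)$. By part
(ii), $V(v)\ge-O(1/n)$ for every $v$. Put $D=l+r$. Since $g^+\le bl$ and
$g^-\le ar$, every vertex with $D>0$ satisfies
\begin{equation}\label{eq:dichotomy}
 cD^k\ge D^k\gamma(l/D)=l^ar^b\ge\lambda D-O(e)\ge cD-O(e).
\end{equation}
Hence each vertex is either \emph{light}, with $D=O(e)$, or \emph{heavy}, with
$D=1-O(e)$ and $l=\alpha+O(\sqrt e)$.

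A heavy vertex exists, since otherwise $m=O(e^3)<f(e)$. Applying
\eqref{eq:dichotomy} to it gives $\lambda=c+O(e)$. At a heavy vertex both $g^+$
and $g^-$ equal $kc+O(\sqrt e)$, while at a light vertex both are $O(e^2)$. By
Lemma~\ref{lem:first-order}(i), the heavy vertices are therefore universal, and
the light vertices form an independent set.

It remains to consider the positions of the heavy vertices. Regard them as a
union $H$ of intervals in $[0,1]$, of measure $h=\eta+O(1/n)$. For $0<u<h$, let
$u+s(u)$ be the point of $H$ that is preceded by a part of $H$ of measure $u$.
Then $s$ is nondecreasing, $s(u)=\alpha+O(\sqrt e)$, and
\begin{equation}\label{eq:positions}
 m=\int_0^h\gamma\bigl(u+s(u)\bigr)\dd u+\int_{(0,h)}u^a(h-u)^b\dd s(u)+O(1/n).
\end{equation}
Put
\[
 Z=\int_{(0,h)}u(h-u)\dd s(u)=\int_0^h(2u-h)s(u)\dd u\ge0 .
\]
The second integral in \eqref{eq:positions} is at most $h^{k-2}Z$.

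Let $\bar s$ be the mean of $s$ on $(0,h)$. Fix $c_1>0$, depending only on $a$
and $b$, such that $\gamma''\le-2c_1$ near $\alpha$. Then
$\gamma'(u+\bar s)+2c_1u$ is nonincreasing in $u$. Concavity and Chebyshev's
integral inequality give
\[
 \int_0^h\bigl(\gamma(u+s(u))-\gamma(u+\bar s)\bigr)\dd u
 \le\int_0^h\gamma'(u+\bar s)\bigl(s(u)-\bar s\bigr)\dd u\le-c_1Z .
\]
For small $x$ we have $h^{k-2}\le c_1$, because $k\ge3$. Therefore
\[
 m\le\int_0^h\gamma(u+\bar s)\dd u+O(1/n)\le f(e)+O(1/n),
\]
which contradicts \eqref{eq:gap} for large $n$.
\end{proof}

\section{Declaration on the use of AI}

The arguments and the text of this paper were produced by an AI model. No step
relies on a computer calculation, and each numerical inequality can be checked
by hand.

\end{document}
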